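\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\supp}{{\rm supp}}
\newcommand{\ev}{{\rm ev}}

\begin{document}
\title{Howe duality for fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fusion rules of a simple algebraic group with non-trivial center reduce, at every level, to the fusion rule of ${\rm SL}_2$. For ${\rm Sp}_{2n}$, a three-point conformal block is the same as an ${\rm O}_n$-invariant in a tensor product of three ${\rm GL}_n$-modules whose weights obey the ${\rm SL}_2$ rule. The proof is uniform and includes $E_6$ and $E_7$. By Howe duality, the symplectic fusion coefficients of a given level and of all ranks are then the multiplicities in a single graded ring, cut out of the spinor variety by an explicit set of Pfaffians.
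\end{abstract}

\maketitle

\section{Introduction}
Howe duality \cite{H89,H95} decomposes a symmetric or exterior algebra under two mutually centralizing groups, and so transports multiplicities from one classical group to another. For the pair $(\mf{sp}_{2n},{\rm Sp}_{2\ell})$, the summands are labelled by the partitions in an $n\times \ell$ rectangle. Heo and Kwon \cite{HK} realized this decomposition and its super analogues by an RSK algorithm built on the spinor model of \cite{K15}. The same partitions label the integrable highest weight modules of level $\ell$ over $\widehat{\mf{sp}}_{2n}$. They form a basis of the fusion ring, whose structure constants $N^\ell_{\la\mu\nu}$ are the dimensions of the spaces of three-point conformal blocks.

Our aim is to show that finite-dimensional Howe duality determines these numbers at every rank and level. Recall that the fusion coefficients of ${\rm SL}_2$ are given by the indicator function of
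\begin{equation}\label{eq:tetra}
\Delta_\ell=\left\{(a,b,c)\in\Z^3\ \middle|\
\begin{array}{l} a\le b+c,\quad b\le c+a,\quad c\le a+b,\\ a+b+c\le 2\ell,\quad a+b+c\in2\Z\end{array}\right\}.
\end{equation}
Let $F_\la$ be the irreducible ${\rm GL}_n$-module of highest weight $\la$. For $v\in F_\la\otimes F_\mu\otimes F_\nu$, let $\supp(v)$ be the set of triples of eigenvalues of the matrix unit $E_{11}$, acting on the three factors, that occur in $v$. Our first result says that for ${\rm Sp}_{2n}$,
\begin{equation}\label{eq:main1}
N^\ell_{\la\mu\nu}=\dim\left\{\,v\in (F_\la\otimes F_\mu\otimes F_\nu)^{{\rm O}_n}\ \middle|\ \supp(v)\subset\Delta_\ell\,\right\}.
\end{equation}
This is one case of Theorem \ref{thm:main}, which gives an explicit isomorphism for all groups of types $A$, $B$, $C$, $D$, $E_6$ and $E_7$. For $E_7$, the roles of ${\rm GL}_n$ and ${\rm O}_n$ are played by $E_6$ and $F_4$, up to central factors.

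The condition in \eqref{eq:main1} involves only weights, so it can be carried through Howe duality. Let $E=E_1\oplus E_2\oplus E_3$ be a finite-dimensional space. The homogeneous coordinate ring of the spinor variety of $E\oplus E^*$ is generated by the Pfaffians of the principal submatrices of a skew-symmetric matrix. Let $B^\ell=\bigoplus_n B^\ell_n$ be its quotient by those Pfaffians whose numbers of indices in $E_1,E_2,E_3$ form a triple outside $\Delta_\ell$. Our second result (Theorem \ref{thm:Howe}) is the decomposition
\begin{equation}\label{eq:main2}
(B^\ell_n)^*\cong\bigoplus_{\la,\mu,\nu\subseteq(\ell^n)}
\left(S_{\la'}E_1\otimes S_{\mu'}E_2\otimes S_{\nu'}E_3\right)^{\oplus N^\ell_{\la\mu\nu}}\qquad(n\ge1),
\end{equation}
where the coefficients are those of ${\rm Sp}_{2n}$. Thus the rank of the group becomes the degree in one ring. When $\dim E_i=\ell$, the equations of $B^\ell$ define an intersection of four Schubert varieties, one for each face of the tetrahedron \eqref{eq:tetra}. The same proof gives an orthogonal analogue on the Lagrangian Grassmannian.

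We compare this with earlier work. The known linear descriptions of conformal blocks \cite{GW,Wa,FSV,Be} use powers of nilpotent operators on modules over the whole group. One of them is the starting point of our proof. In type $A$, there is a positive rule through quantum cohomology and two-step puzzles \cite{BKPT}, and generating functions in small rank are given in \cite{BCM}. Pfaffians appear in Abe's strange duality for symplectic bundles \cite{Abe}, and spinor varieties in the work of Sturmfels and Velasco \cite{SV} on the Cox ring related to ${\rm SL}_2$ blocks. The links between Howe duality and affine crystals in \cite{CKL,GILL} concern $q$-weight multiplicities, which are different invariants.

To prove \eqref{eq:main1}, we view an invariant tensor as a section on a product of three flag varieties, and evaluate it at one point of the open orbit. The use of such orbits to study tensor products is known (see \cite{Po}), and the orbits of triples in the real setting are described in \cite{CN}. Regularity along the boundary gives the three triangle inequalities. The key point is that the level can be read from the same single value. The reason is that the top term which detects the level is fixed by a second group, and this group has a dense orbit through the same point.

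We state plainly what is not achieved. The results express fusion coefficients as dimensions of explicit spaces. They are not cancellation-free counts of tableaux, and Example \ref{ex:four lines} shows that the most direct route to such a count is closed. The groups $E_8$, $F_4$ and $G_2$ are not covered. We also do not prove that $B^\ell$ is reduced.

Section \ref{sec:prel} fixes notation and recalls the description of conformal blocks that we use. Section \ref{sec:triples} treats triples of points in flag varieties. We prove the reduction to rank one in Section \ref{sec:reduction}, and derive \eqref{eq:main2} in Section \ref{sec:Howe}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}
Let $G$ be a simple and simply connected complex algebraic group with Lie algebra $\g$. Fix a Cartan subalgebra and a set of positive roots. Let $\theta$ be the highest root and $(e,\theta^\vee,f)$ the corresponding $\mf{sl}_2$-triple, which spans a subalgebra $\mf s$. For a dominant weight $\la$, let $V_\la$ be the irreducible $G$-module of highest weight $\la$. For $\ell\in\Z_{\ge0}$, let $P_\ell$ be the set of dominant weights with $\langle\la,\theta^\vee\rangle\le\ell$. For a partition $\la$, we write $\la'$ for its conjugate and $S_\la$ for the Schur functor.

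\subsection{Fusion coefficients}
Fix distinct complex numbers ${\bf z}=(z_1,z_2,z_3)$, and put ${\bf V}=V_\la\otimes V_\mu\otimes V_\nu$. For $y\in\g$ and $m\ge0$, let
\[
y[m]=(z_1^my,\,z_2^my,\,z_3^my)\in\g\oplus\g\oplus\g,
\]
which acts on ${\bf V}$. We have $[y[m],y'[m']]=[y,y'][m+m']$. Put $Z=e[1]$.

\begin{thm}[{\cite{FSV}, \cite[Proposition 4.1]{Be}}]\label{thm:FSV}
For $\la,\mu,\nu\in P_\ell$, the space of conformal blocks of level $\ell$ on $\mathbb P^1$ with weights $\la,\mu,\nu$ at $z_1,z_2,z_3$ is isomorphic to the space of $\g$-invariant linear forms on ${\bf V}$ that vanish on $Z^{\ell+1}{\bf V}$.
\end{thm}

Its dimension $N^\ell_{\la\mu\nu}$ does not change when all three modules are replaced by their duals, since this replacement comes from a diagram automorphism. Applying the theorem to the dual modules gives
\begin{equation}\label{eq:blocks}
N^\ell_{\la\mu\nu}=\dim \mc V^\ell,\qquad
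\mc V^\ell=\{\,\varphi\in{\bf V}^G\mid Z^{\ell+1}\varphi=0\,\}.
\end{equation}

\subsection{Abelian nilradicals}
From now on, the center of $G$ is non-trivial. Then some simple root $\alpha$ has coefficient $1$ in $\theta$, and we fix such a root. Let $h_0$ be the element of the Cartan subalgebra on which $\alpha$ takes the value $2$ and the other simple roots vanish. Its eigenspaces for $-2,0,2$ give a decomposition
\[
\g=\mf n^-\oplus\mf l\oplus\mf n
\]
with $\mf n$ abelian. Let $L$ be the Levi subgroup with Lie algebra $\mf l$, and let $Q^+=L\exp(\mf n)$.

There exist mutually orthogonal long roots $\gamma_1=\theta,\gamma_2,\dots,\gamma_r$ of $\mf n$, with $\mf{sl}_2$-triples $(e_i,\gamma_i^\vee,f_i)$ and $e_1=e$, such that $u=e_1+\dots+e_r$ lies in the open $L$-orbit of $\mf n$ \cite[Section 2]{RRS}. These triples commute with each other. Put
\[
e'=\sum_{i\ge2}e_i,\quad h'=\sum_{i\ge2}\gamma_i^\vee,\quad f'=\sum_{i\ge2}f_i,\quad h=\theta^\vee+h',\quad \zeta=h_0-h.
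\]
Let $\mf s'$ be the span of $e',h',f'$, which is zero if $r=1$. Let $\mf s_0$ be the span of the triple $(u,h,f+f')$. Since $\gamma_i(h_0)=2=\gamma_i(h)$, the element $\zeta$ commutes with $\mf s$ and $\mf s'$. We say that $(G,\alpha)$ is of {\em tube type} if $\zeta=0$.

\begin{ex}\label{ex:table}{\rm
The pairs of tube type are listed below, together with the centralizer $\mf h$ of $\mf s_0$.
\[
\begin{array}{c|c|c|c}
G & [\mf l,\mf l] & \gamma_1,\dots,\gamma_r & \mf h\\ \hline
{\rm SL}_{2n} & \mf{sl}_n\oplus\mf{sl}_n & \epsilon_i-\epsilon_{2n+1-i}\ \ (i\le n) & \mf{sl}_n\\
{\rm Sp}_{2n} & \mf{sl}_n & 2\epsilon_i\ \ (i\le n) & \mf{so}_n\\
{\rm Spin}_{4n} & \mf{sl}_{2n} & \epsilon_{2i-1}+\epsilon_{2i}\ \ (i\le n) & \mf{sp}_{2n}\\
{\rm Spin}_{N} & \mf{so}_{N-2} & \epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2 & \mf{so}_{N-3}\\
E_7 & E_6 & r=3 & F_4
\end{array}
\]
The groups ${\rm SL}_{2n+1}$ and $E_6$ occur only with $\zeta\ne0$.}
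\end{ex}

Put $h^{(1)}=h^{(2)}=h+\zeta$ and $h^{(3)}=h-\zeta$. The Weyl group element $w$ of $\mf s_0$ sends $h^{(3)}$ to $-h_0$, so each $h^{(k)}$ has eigenvalues $0,\pm2$ on $\g$. Let $\mf n_k$ be its eigenspace for $2$. Let $Q_k$ be the parabolic subgroup whose Lie algebra $\mf q_k$ is the sum of the other two eigenspaces. Then $e,e'\in\mf n_k$ for all $k$, and $wQ_3w^{-1}=Q^+$.

Fix a decomposition of $\g$ into irreducible modules $M$ over $\mf s\oplus\mf s'\oplus\C\zeta$. We say that $M$ has {\em type} $(i,j)$ if its highest weights under $\mf s$ and $\mf s'$ are $i$ and $j$. Let $v_M$ be a highest weight vector, and let $I_M=\{\,k\mid M\cap\mf n_k\neq0\,\}$.

\begin{lem}\label{lem:types}
For $k\in I_M$, we have $M\cap \mf n_k=\C v_M$. Moreover, one of the following holds:
\begin{itemize}
\item[(1)] $i+j=2$ and $I_M=\{1,2,3\}$,
\item[(2)] $i+j=1$ and $I_M$ is $\{1,2\}$ or $\{3\}$,
\item[(3)] $i+j=0$ and $I_M=\emptyset$.
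\end{itemize}
Case {\rm(2)} does not occur in tube type, and the only summand of type $(2,0)$ is $\mf s$.
\end{lem}
\pf Suppose that $\zeta$ acts on $M$ by $m$. The eigenvalues of $h_0$ on $M$ run from $m-i-j$ to $m+i+j$ in steps of $2$, and they lie in $\{0,\pm2\}$. Hence $(i+j,m)$ is one of $(2,0)$, $(1,\pm1)$, $(0,0)$, $(0,\pm2)$.

Since $Lu$ is open, we have $\mf n=[\mf l,u]$. The space $[\g,u]$ projects to zero in a summand of type $(0,0)$, so $(i+j,m)=(0,2)$ is impossible. The Killing form then excludes $(0,-2)$. The statements on $I_M$ are read off from the remaining cases. Finally, the eigenspace of $\theta^\vee$ for $2$ is $\C e$.
\qed

\section{Triples of points}\label{sec:triples}

\subsection{Orbits}
Let $Y_k=G/Q_k$ and $Y=Y_1\times Y_2\times Y_3$. For ${\bf t}=(t_1,t_2,t_3)\in\C^3$, put
\[
g_k(t_k)=\exp(t_ke+z_ke'),\qquad x({\bf t})=\big(g_k(t_k)Q_k\big)_{k=1,2,3}\in Y.
\]
Translation by $g_k(t_k)$ identifies the tangent space of $Y_k$ at this point with $\g/\mf q_k=\mf n_k$.

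Let $M$ have type $(i,j)$. For $y\in M$, let $p_y(t,z)$ be the coefficient of $v_M$ in $\exp(-{\rm ad}(te+ze'))y$. Then $y\mapsto p_y$ is an isomorphism from $M$ onto the polynomials of degree at most $i$ in $t$ and at most $j$ in $z$. The elements of $M$ that commute with $e$ correspond to the polynomials in $z$ alone. The vector field of $y$ on $Y_k$ has the value
\begin{equation}\label{eq:field}
p_y(t_k,z_k)\,v_M\quad(k\in I_M),\qquad\quad 0\quad(k\notin I_M)
\end{equation}
at $g_k(t_k)Q_k$.

\begin{lem}\label{lem:orbits}
The group $G$ has an open orbit $O$ in $Y$, and $O$ contains $x({\bf t})$ whenever $t_1,t_2,t_3$ are distinct. If $D$ is a prime divisor contained in $Y\setminus O$, then $G\cdot x({\bf t})$ is dense in $D$ for some ${\bf t}\in\C^3$.
\end{lem}
\pf By \eqref{eq:field}, the codimension of $G\cdot x({\bf t})$ is the sum over $M$ of the coranks of the maps
\[
M\longrightarrow\C^{I_M},\qquad y\longmapsto\big(p_y(t_k,z_k)\big)_{k\in I_M}.
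\]
Assume that the $t_k$ are not all equal. For the types $(0,1)$ and $(0,2)$, the map is onto because the $z_k$ are distinct. For type $(1,1)$, given $k$, choose $k'$ with $t_{k'}\ne t_k$ and let $k''$ be the third index. The polynomial $(t-t_{k'})(z-z_{k''})$ is non-zero at the $k$-th point only, so the map is onto. For type $(1,0)$, it is onto if $t_1\neq t_2$. For $M=\mf s$, its rank is the number of distinct $t_k$.

Thus the orbit is open if the $t_k$ are distinct. It has codimension one if exactly two of them coincide, provided that $t_1\ne t_2$ or $\zeta=0$.

The open $Q^+$-orbit in $Y_1$ is the big cell $\exp(\mf n)Q_1$. Its complement is a prime divisor because $Q_1$ is maximal. Hence, for $k=1,2$, the triples whose components $k$ and $3$ lie outside the open orbit of $Y_k\times Y_3$ form a prime divisor $D_{k3}$. In tube type all $Q_k$ are equal, and we define a prime divisor $D_{12}$ in the same way. If $t_k=t_{k'}$, then evaluation of $\mf s$ at these two points has rank one, so $x({\bf t})\in D_{kk'}$. By the codimension count, each $D_{kk'}$ that we have defined contains a dense orbit of the required form.

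It remains to see that there are no other divisors. The map
\[
(g,y)\longmapsto g\cdot\big(Q_1,\ \exp(y)Q_2,\ wQ_3\big)
\]
identifies $G\times_L\mf n$ with $Y\setminus(D_{13}\cup D_{23})$, and $G\times_LLu$ with $O$.

Suppose that $\zeta=0$. The pair $(Q_1,\exp(y)Q_1)$ lies in the open orbit if and only if $\mf q_1+{\rm Ad}(\exp y)\mf q_1=\g$. The $\mf n$-component of ${\rm Ad}(\exp y)\mf q_1$ is $[y,\mf l]$, so this happens if and only if $y\in Lu$. Hence $Y\setminus O=D_{12}\cup D_{13}\cup D_{23}$.

Suppose that $\zeta\neq0$, and that $\mf n\setminus Lu$ contains a hypersurface. This hypersurface is defined by a non-constant semi-invariant of $L$ which does not vanish at $u$. The differential of its character is a non-zero multiple of $\kappa(h_0,\cdot\,)$, where $\kappa$ is the Killing form. It vanishes on $\zeta$ since $[\zeta,u]=0$. But $\kappa(h,\zeta)=0$ because $\zeta$ commutes with $\mf s_0$, so $\kappa(h_0,\zeta)=\kappa(\zeta,\zeta)>0$. This is a contradiction.
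\qed\vskip 2mm

Let $H$ be the stabilizer of $x({\bf z})=\big(\exp(z_ku)Q_k\big)_k$. By the proof above, $H$ is conjugate to the stabilizer of $u$ in $L$.

In tube type, the latter group is the centralizer of $\mf s_0$. The subgroup with Lie algebra $\mf s_0$ commutes with this centralizer, and it moves $x({\bf z})$ to $(Q_1,\exp(u)Q_2,wQ_3)$. So in tube type, $H$ is equal to the centralizer of $\mf s_0$ in $G$.

\subsection{Invariant sections}
Let $F^{(k)}_\la$ be the eigenspace of $h^{(k)}$ in $V_\la$ with the largest eigenvalue, and let $\pi_k:V_\la\to F^{(k)}_\la$ be the projection along the other eigenspaces. We regard $F^{(k)}_\la$ as a quotient $Q_k$-module, on which the unipotent radical acts trivially. We write $F_\la=F^{(1)}_\la$. It is the irreducible $L$-module of highest weight $\la$. Put
\[
W=F^{(1)}_\la\otimes F^{(2)}_\mu\otimes F^{(3)}_\nu=\bigoplus_{a,b,c}W_{abc},
\]
where $\theta^\vee$ acts on the three factors of $W_{abc}$ by $a,b,c$. For $v=\sum v_{abc}\in W$, let
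\[
\supp(v)=\{\,(a,b,c)\mid v_{abc}\ne0\,\}.
\]

Let $\mc F$ be the homogeneous vector bundle on $Y$ with fiber $W$. A section is a $W$-valued function $\Phi$ with $\Phi({\bf g}{\bf q})={\bf q}^{-1}\Phi({\bf g})$ for ${\bf g}\in G^3$ and ${\bf q}\in Q_1\times Q_2\times Q_3$. By the Borel--Weil theorem, the map
\[
\varphi\longmapsto\Phi,\qquad \Phi({\bf g})=(\pi_1\otimes\pi_2\otimes\pi_3)({\bf g}^{-1}\varphi),
\]
is an isomorphism ${\bf V}\to H^0(Y,\mc F)$. We write
\[
\Phi[{\bf t}]=\Phi\big(g_1(t_1),g_2(t_2),g_3(t_3)\big),\qquad \ev(\varphi)=\Phi[{\bf z}].
\]
The group $H$ acts on the fiber of $\mc F$ at $x({\bf z})$, and hence on $W$. The map $\Phi\mapsto\Phi[{\bf z}]$ identifies the $G$-invariant sections over $O$ with $W^H$. In tube type, $H$ commutes with each $\exp(z_ku)$. So in that case $W=F_\la\otimes F_\mu\otimes F_\nu$, with the diagonal action of $H\subset L$.

\begin{lem}\label{lem:formula}
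Let $\Phi$ be a $G$-invariant section over $O$, and let $v=\Phi[{\bf z}]$. Then $a+b+c$ is even on $\supp(v)$. For distinct $t_1,t_2,t_3$, we have
\begin{equation}\label{eq:formula}
\Phi[{\bf t}]=\sum_{a,b,c}
\Big(\frac{t_1-t_2}{z_1-z_2}\Big)^{\frac{a+b-c}2}
\Big(\frac{t_2-t_3}{z_2-z_3}\Big)^{\frac{b+c-a}2}
\Big(\frac{t_3-t_1}{z_3-z_1}\Big)^{\frac{c+a-b}2}v_{abc}.
\end{equation}
\end{lem}
\pf Let $g$ be an element of the group ${\rm SL}_2$ with Lie algebra $\mf s$. Write $g(t)$ for its action by M\"obius transformations, and put $\delta(t)=g_{21}t+g_{22}$. Then
\[
g\begin{pmatrix}1&t\\0&1\end{pmatrix}
=\begin{pmatrix}1&g(t)\\0&1\end{pmatrix}\begin{pmatrix}\delta(t)^{-1}&0\\ g_{21}&\delta(t)\end{pmatrix}.
\]
The last factor lies in each $Q_k$, and all these matrices commute with $e'$. The invariance of $\Phi$ therefore gives
\[
\Phi[g({\bf t})]_{abc}=\delta(t_1)^{-a}\delta(t_2)^{-b}\delta(t_3)^{-c}\,\Phi[{\bf t}]_{abc}.
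\]
Taking $g=-1$ proves the parity statement. Since $g(t)-g(t')=(t-t')/\big(\delta(t)\delta(t')\big)$, the right-hand side of \eqref{eq:formula} obeys the same transformation law. The two sides agree at ${\bf t}={\bf z}$, and ${\rm SL}_2$ is transitive on triples of distinct points.
\qed

\section{Reduction to rank one}\label{sec:reduction}

\subsection{The triangle inequalities}

\begin{prop}\label{prop:triangle}
The map $\ev$ is an isomorphism from ${\bf V}^G$ onto the space of $v\in W^H$ such that $a\le b+c$, $b\le c+a$ and $c\le a+b$ on $\supp(v)$.
\end{prop}
\pf The map is injective because $O$ is dense. Let $v\in W^H$, and let $\Phi$ be the corresponding section over $O$. If $\Phi$ extends to $Y$, then each component of \eqref{eq:formula} is a polynomial in ${\bf t}$. This gives the inequalities.

Conversely, assume the inequalities, so that \eqref{eq:formula} is a polynomial. Suppose that $\Phi$ has a pole of order $m>0$ along a prime divisor $D\subset Y\setminus O$. Away from the other such divisors, $\Phi$ is then a regular $G$-invariant section of $\mc F(mD)$ which does not vanish identically on $D$. By Lemma \ref{lem:orbits}, it is non-zero at a point $x({\bf t}^0)$ of the dense orbit in $D$. Hence $\Phi[{\bf t}]$ is unbounded as ${\bf t}\to{\bf t}^0$, which is absurd.

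So $\Phi$ has no pole along any divisor. Since $Y$ is smooth, $\Phi$ extends to $Y$.
\qed

\subsection{The level}
Let $\varphi\in{\bf V}^G$ be non-zero. The operator $Z$ is nilpotent, so there is a largest integer $d=d(\varphi)$ with $Z^d\varphi\ne0$. By \eqref{eq:blocks}, we have $\varphi\in\mc V^\ell$ if and only if $d\le\ell$. The next lemma is the main step of the proof.

\begin{lem}\label{lem:key}
We have $\ev(Z^d\varphi)\ne0$.
\end{lem}
\pf Put $\psi=Z^d\varphi$. Let $M$ be a summand of type $(i,j)$, and let $y\in M$ commute with $e$. We claim that
\begin{equation}\label{eq:kill}
y[m]\psi=0\qquad(0\le m\le i).
\end{equation}
For $m=0$, this holds because $y[0]$ commutes with $Z$ and kills $\varphi$.

Suppose that $i=1$. Then $y=[y',e]$ for some $y'\in M$. The operator $[y'[0],Z]=y[1]$ commutes with $Z$, and $y'[0]\varphi=0$. Hence
\[
0=y'[0]Z^{d+1}\varphi=(d+1)\,y[1]\psi .
\]

Suppose that $i=2$, so that we may take $y=e$. We have $e[1]\psi=Z^{d+1}\varphi=0$. The relations $[f[0],Z]=-\theta^\vee[1]$, $[\theta^\vee[1],Z]=2e[2]$ and $[e[2],Z]=0$ give
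\[
[f[0],Z^{m}]=-m\,\theta^\vee[1]Z^{m-1}+m(m-1)\,e[2]Z^{m-2}.
\]
Applying this to $\varphi$ with $m=d+2$, we get $(d+2)(d+1)\,e[2]\psi=0$. This proves \eqref{eq:kill}.

Let $S$ be the stabilizer of $\psi$ in $G^3$. Its Lie algebra contains the elements $y[m]$ in \eqref{eq:kill}. By \eqref{eq:field}, the vector field of $y[m]$ has the value
\[
\big(z_k^m\,p_y(z_k)\,v_M\big)_{k\in I_M}
\]
at $x({\bf z})$, where $p_y$ is an arbitrary polynomial in $z$ of degree at most $j$. The products $z^mp_y(z)$ span the polynomials of degree at most $i+j$, and $|I_M|\le i+j+1$ by Lemma \ref{lem:types}. Since the $z_k$ are distinct, these values span $(\C v_M)^{I_M}$.

Summing over $M$, we see that the $S$-orbit of $x({\bf z})$ is open in $Y$. The section corresponding to $\psi$ is non-zero and $S$-invariant, so it cannot vanish at $x({\bf z})$.
\qed

\begin{prop}\label{prop:level}
For non-zero $\varphi\in{\bf V}^G$, we have
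\[
d(\varphi)=\max\left\{\,\tfrac12(a+b+c)\ \middle|\ (a,b,c)\in\supp(\ev(\varphi))\,\right\}.
\]
\end{prop}
\pf Put $v=\ev(\varphi)$. We have $g_k((1+s)z_k)=\exp(sz_ke)\,g_k(z_k)$. So Lemma \ref{lem:formula} gives
\[
\sum_{m\ge0}\frac{(-s)^m}{m!}\,\ev(Z^m\varphi)=\Phi[(1+s){\bf z}]=\sum_{a,b,c}(1+s)^{\frac{a+b+c}2}\,v_{abc}.
\]
By Lemma \ref{lem:key}, the left-hand side has degree $d(\varphi)$ in $s$. The non-zero $v_{abc}$ are linearly independent, so the degree of the right-hand side is the stated maximum.
\qed\vskip 2mm

Combining \eqref{eq:blocks} and Lemma \ref{lem:formula} with Propositions \ref{prop:triangle} and \ref{prop:level}, we obtain our first main result.

\begin{thm}\label{thm:main}
Let $G$ be a simple and simply connected group with non-trivial center, and let $\la,\mu,\nu\in P_\ell$. Then $\ev$ restricts to an isomorphism
\[
\mc V^\ell\ \xrightarrow{\ \sim\ }\ \{\,v\in W^H\mid \supp(v)\subset\Delta_\ell\,\}.
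\]
In particular, $N^\ell_{\la\mu\nu}$ is the dimension of the space on the right.
\end{thm}

For $G={\rm Sp}_{2n}$, we have $L={\rm GL}_n$, and $\mf n$ is the space of symmetric matrices. Moreover $u$ is the identity matrix, $H={\rm O}_n$ and $\theta^\vee=E_{11}$. Hence the theorem gives \eqref{eq:main1}.

\begin{ex}\label{ex:four lines}{\rm
Let $G={\rm Sp}_4$ and $\la=\mu=\nu=(3,1)$, so that $F_\la=S^2\C^2\otimes\det$. We view $W$ as the space of polynomials of degree two in each of three vectors $(x_k,y_k)$. The $k$-th weight is one more than the degree in $x_k$. Then $W^H$ consists of the ${\rm SO}_2$-invariants that change sign under a reflection, and it has dimension $3$.

Put $(kl)=x_kx_l+y_ky_l$ and $[kl]=x_ky_l-y_kx_l$. The space $W^H$ has the basis
\[
p_1=[23](12)(31),\qquad p_2=[31](12)(23),\qquad p_3=[12](23)(31),
\]
and $p_0=[12][23][31]$ is equal to $p_1+p_2+p_3$. All of these have support in $\Delta_4$, so $N^4_{\la\mu\nu}=3$. The parts of $p_1,p_2,p_3$ with $a+b+c=8$ span a plane, and $p_0$ has no such part. So the condition $a+b+c\le6$ defines the line $\C p_0$, and $N^3_{\la\mu\nu}=1$.

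Similarly, the parts of $p_2$ and $p_3$ with $a=b+c$ are $-x_1y_2y_3^2(12)$ and $x_1y_2^2y_3(31)$, while $p_1$ has no such part. So the condition $a\le b+c-2$ defines the line $\C p_1$. By symmetry, the other two faces give $\C p_2$ and $\C p_3$.

The four faces of the tetrahedron thus single out four distinct lines in a space of dimension three. Consequently, no basis of $W^H$ is adapted to all four filtrations.}
\end{ex}

\section{Howe duality for fusion rules}\label{sec:Howe}

\subsection{Symplectic and orthogonal types}
We treat two cases together:
\[
k=1,\quad G={\rm Sp}_{2n}\quad(n\ge1),\qquad\qquad k=2,\quad G={\rm Spin}_{4n}\quad(n\ge2),
\]
with $\alpha$ as in the second and third rows of Example \ref{ex:table}. A partition $\la$ with at most $kn$ parts is a dominant weight of $G$, and $F_\la=S_\la\C^{kn}$ is a module over ${\rm GL}_{kn}$.

The group $H$ acts through $\bar H={\rm O}_n$ if $k=1$, and through $\bar H={\rm Sp}_{2n}$ if $k=2$. In both cases, $\C^{kn}$ is the orthogonal sum of $n$ copies of $\C^k$, and $\theta^\vee$ acts as the projection onto the first copy. The condition $\la\in P_\ell$ reads $\la_1\le\ell$ if $k=1$, and $\la_1+\la_2\le\ell$ if $k=2$.

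\begin{lem}\label{lem:integrable}
Let $\la,\mu,\nu$ be partitions with at most $kn$ parts. If some non-zero $v\in W^H$ has support in $\Delta_\ell$, then $\la,\mu,\nu\in P_\ell$.
\end{lem}
\pf Let $K\subset F_\la$ be the smallest subspace with $v\in K\otimes F_\mu\otimes F_\nu$. It is non-zero and $\bar H$-stable. Let $\eta\in F_\la^*$ be a lowest weight vector, and let $B^-$ be the lower triangular subgroup. By the Gram--Schmidt process, $\bar HB^-$ is dense in ${\rm GL}_{kn}$. So the orbit $\bar H\eta$ spans $F_\la^*$, and therefore $\eta(K)\ne0$.

Hence $\supp(v)$ contains a triple with $a=\langle\la,\theta^\vee\rangle$. For this triple, $2a\le a+b+c\le2\ell$. The same argument applies to $\mu$ and $\nu$.
\qed\vskip 2mm

Let $E=E_1\oplus E_2\oplus E_3$ be a finite-dimensional space. Put
\[
\mathscr S=\Lambda(\C^k\otimes E)=\bigoplus_{a,b,c}\mathscr S_{abc},\qquad
U_\ell=\bigoplus_{(a,b,c)\in\Delta_\ell}\mathscr S_{abc},
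\]
where $a,b,c$ are the degrees in $E_1,E_2,E_3$. Let $\Xi\subset\Lambda^2(\C^k\otimes E)$ be $\Lambda^2E$ if $k=1$, and $\Lambda^2\C^2\otimes S^2E$ if $k=2$. Let $X$ be the closure of $\{\,[\exp\xi]\mid \xi\in\Xi\,\}$ in $\mathbb P(\mathscr S)$.

For $k=1$, this is the spinor variety of $E\oplus E^*$, and the coordinates of $\exp\xi$ are the Pfaffians of the principal submatrices of $\xi$. For $k=2$, it is the Lagrangian Grassmannian, and the coordinates are the minors of a symmetric matrix, up to normalization. Let $R$ be the homogeneous coordinate ring of $X$. We define
\[
B^\ell=R\big/\big(U_\ell^\perp\big),
\]
where $U_\ell^\perp\subset\mathscr S^*$ is spanned by the coordinates whose degrees lie outside $\Delta_\ell$. The ring $B^\ell$ does not depend on $n$. The following is our second main result.

\begin{thm}\label{thm:Howe}
As a module over ${\rm GL}(E_1)\times{\rm GL}(E_2)\times{\rm GL}(E_3)$, we have
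\[
(B^\ell_n)^*\cong\bigoplus_{\la,\mu,\nu}\left(S_{\la'}E_1\otimes S_{\mu'}E_2\otimes S_{\nu'}E_3\right)^{\oplus N^\ell_{\la\mu\nu}},
\]
where the sum is over the partitions in $P_\ell$ with at most $kn$ parts, and $N^\ell_{\la\mu\nu}$ is the fusion coefficient of $G$.
\end{thm}
\pf We decompose $\Lambda(\C^{kn}\otimes E)$ in two ways.

First, identify it with the graded tensor power $\mathscr S^{\otimes n}$. The $\bar H$-invariants of degree two are the elements
\[
\iota(\xi)=\sum_{j=1}^n1^{\otimes (j-1)}\otimes\xi\otimes1^{\otimes (n-j)}\qquad(\xi\in\Xi).
\]
By the first fundamental theorem for exterior algebras \cite{H89,H95}, they generate the algebra $C_n$ of all $\bar H$-invariants. They commute with each other. So $C_n$ is spanned by the elements $\exp\iota(\xi)=(\exp\xi)^{\otimes n}$, and this means that $C_n=R_n^*$.

The tensors in $C_n$ are symmetric. Such a tensor annihilates $U_\ell^\perp R_{n-1}$ if and only if its contraction with $U_\ell^\perp$ in the first factor is zero. Therefore
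\begin{equation}\label{eq:dual}
(B^\ell_n)^*=\Lambda(\C^{kn}\otimes E)^{\bar H}\cap\big(U_\ell\otimes\mathscr S^{\otimes(n-1)}\big).
\end{equation}

Second, skew Howe duality for general linear groups \cite{H95} gives
\[
\Lambda(\C^{kn}\otimes E)=\bigotimes_{i=1}^3\Lambda(\C^{kn}\otimes E_i)
=\bigoplus_{\la,\mu,\nu}(F_\la\otimes F_\mu\otimes F_\nu)\otimes\big(S_{\la'}E_1\otimes S_{\mu'}E_2\otimes S_{\nu'}E_3\big).
\]
On the $i$-th factor, $\theta^\vee$ measures the degree in $E_i$ within the first copy of $\mathscr S$. So $\mathscr S_{abc}\otimes\mathscr S^{\otimes(n-1)}$ is the joint eigenspace of the three copies of $\theta^\vee$ for the eigenvalues $(a,b,c)$.

It follows that the multiplicity space of $S_{\la'}E_1\otimes S_{\mu'}E_2\otimes S_{\nu'}E_3$ in \eqref{eq:dual} is
\[
\{\,v\in W^H\mid\supp(v)\subset\Delta_\ell\,\}.
\]
By Lemma \ref{lem:integrable}, this space is zero unless $\la,\mu,\nu\in P_\ell$. In that case its dimension is $N^\ell_{\la\mu\nu}$ by Theorem \ref{thm:main}.
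\qed

\begin{rem}{\rm
The decomposition of the right-hand side of \eqref{eq:dual} uses only Theorem \ref{thm:main}, Lemma \ref{lem:integrable} and skew Howe duality. The latter also holds for superspaces \cite{CW}. So the decomposition remains valid when the $E_i$ are spanned by arbitrary $\Z_2$-graded alphabets. As in \cite{HK}, the combinatorial data do not depend on the alphabets.}
\end{rem}

\subsection{Cauchy type identity}
In the rest of the paper, $k=1$ and $\dim E_i=\ell$. Then $S_{\la'}E_i\ne0$ for every $\la\subseteq(\ell^n)$, so every fusion coefficient of level $\ell$ occurs in Theorem \ref{thm:Howe}. Let ${\bf x}_1,{\bf x}_2,{\bf x}_3$ be three sets of $\ell$ variables.

\begin{cor}
For $n,\ell\ge1$, the fusion coefficients of ${\rm Sp}_{2n}$ satisfy
\[
{\rm ch}\,(B^\ell_n)^*=\sum_{\la,\mu,\nu\subseteq(\ell^n)}N^\ell_{\la\mu\nu}\,s_{\la'}({\bf x}_1)\,s_{\mu'}({\bf x}_2)\,s_{\nu'}({\bf x}_3),
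\]
and this identity determines them.
\end{cor}

Let us describe the zero set of the equations of $B^\ell$. A point $[s]\in X$ corresponds to the maximal isotropic subspace $K_s\subset E\oplus E^*$ that annihilates the spinor $s$. Put
\[
K_0=E_1^*\oplus E_2^*\oplus E_3^*,\quad K_1=E_1^*\oplus E_2\oplus E_3,
\]
\[
K_2=E_1\oplus E_2^*\oplus E_3,\quad K_3=E_1\oplus E_2\oplus E_3^*.
\]

\begin{prop}
The zero set of $U_\ell^\perp$ in $X$ is the intersection of the four Schubert varieties $\{\,[s]\mid\dim(K_s\cap K_i)\ge\ell\,\}$, for $i=0,1,2,3$.
\end{prop}
\pf Each $K_i$ has a coordinate isotropic complement, which identifies the spinor module $\mathscr S$ with $\Lambda K_i$. The lowest degree that occurs in a pure spinor $s\in\Lambda K_i$ is $\dim(K_s\cap K_i)$ \cite[Chapter III]{Ch}.

The space $\mathscr S_{abc}$ has degree $3\ell-a-b-c$ in $\Lambda K_0$, and degree $\ell-a+b+c$ in $\Lambda K_1$. The degrees in $\Lambda K_2$ and $\Lambda K_3$ are obtained by symmetry. These four degrees are all at least $\ell$ exactly when the four inequalities in \eqref{eq:tetra} hold.
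\qed

\begin{ex}{\rm
(1) For $\ell=1$, we have $X=\mathbb P^3$, and no even coordinate is removed. So $B^1$ is a polynomial ring on generators of degrees $(0,0,0)$, $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$. Hence the coefficient of ${\rm Sp}_{2n}$ for the columns $(1^a),(1^b),(1^c)$ at level one is $1$ if $(a,b,c)\in\Delta_n$, and $0$ otherwise. This is the known level-rank duality with ${\rm SL}_2$.

(2) For $\ell=2$, the variety $X\subset\mathbb P^{31}$ has dimension $15$. Exactly four coordinates are removed, of degrees $(2,0,0)$, $(0,2,0)$, $(0,0,2)$ and $(2,2,2)$. The fusion rules of ${\rm Sp}_4$ at level two give $\dim B^2_2=340$. Since $\dim R_2=462$, this equals $462-4\cdot32+6$, the value for a complete intersection.}
\end{ex}

\begin{rem}{\rm
Abe's duality \cite{Abe} exchanges the blocks of ${\rm Sp}_{2n}$ at level $\ell$ with those of ${\rm Sp}_{2\ell}$ at level $n$. It suggests that $B^\ell$ is a normal domain, whose algebra of highest weight vectors is the algebra of three-point conformal blocks of ${\rm Sp}_{2\ell}$. We neither prove nor use this.}
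\end{rem}

\end{document}
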